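\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{ques}[theo]{Question}

\newcommand{\si}{\operatorname{SI}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}

\title{Maximal self-intersection numbers of geodesics\\ on hyperbolic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\si_{\max}(\ell)$ be the largest self-intersection number of a curve of length at most $\ell$ on a compact hyperbolic surface. Chas and Phillips asked for the limit of $\si_{\max}(\ell)/\ell^2$. We compute it exactly on a non-empty open set of metrics on every surface of positive genus, and for a Weil--Petersson proportion of the closed surfaces of genus $g$ which is bounded below independently of $g$. On these surfaces the limit is the reciprocal of the area of the dual unit ball of the stable norm of an embedded one-holed torus. The curves with the most self-intersections converge to an explicit weighted sum of all the \emph{simple} closed geodesics of that torus. On no hyperbolic surface is the limit realized by finitely many closed geodesics.
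\end{abstract}

\section{Introduction}

A hyperbolic surface $X$ will be compact, connected and oriented, with possibly empty geodesic boundary. A non-trivial free homotopy class $\gamma$ on $X$ has a length $\ell(\gamma)$, that of its geodesic, and a \emph{self-intersection number} $\si(\gamma)$, the least number of double points of a generic representative. Let $\si_{\max}(\ell)$ be the largest self-intersection number among classes of length at most $\ell$.

For word length on the punctured torus and on the doubly-punctured plane, Chas and Phillips \cite{CP1,CP2} showed that the corresponding maximum is asymptotic to a quarter of the squared length. In \cite{CP2} they asked whether $\si_{\max}(\ell)/\ell^2$ converges for hyperbolic length, and what its limit is. Convergence is the easy half. For primitive $\gamma$ one has $\si(\gamma^k)=k^2\si(\gamma)+k-1$, so
$$c(X):=\lim_{\ell\to\infty}\frac{\si_{\max}(\ell)}{\ell^2}=\sup_{\gamma\text{ primitive}}\frac{\si(\gamma)}{\ell(\gamma)^2}.$$
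The problem is to evaluate this supremum. As far as we know, this had not been done for any $X$.

We use geodesic currents \cite{Bo1,Bo2}. Weighted closed geodesics are dense among currents, the length $\ell$ and the intersection number $i$ extend continuously, and the currents of length one form a compact set. Put $Q(\mu)=\frac12 i(\mu,\mu)$, so that $Q(\gamma)=\si(\gamma)$ for primitive $\gamma$. Then $c(X)$ is the maximum of $Q/\ell^2$. A current attaining it is \emph{extremal}.

Let $Y\subset X$ be an embedded one-holed torus with geodesic boundary of length $L$. With $v$ ranging over the simple closed geodesics interior to $Y$, set
$$t_v=\log\frac{\cosh\ell(v)+\cosh(L/2)}{\cosh\ell(v)-1},\qquad \mu_Y=\sum_v t_v\,v,$$
$$B_Y=\{\xi\in H^1(Y;\R): |\xi(v)|\le\ell(v)\text{ for all }v\}.$$
Thus $B_Y$ is the dual unit ball of the stable norm. Area is normalized so that $H^1(Y;\Z)$ has covolume one.

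\begin{defi}
The torus $Y$ \emph{governs} $X$ if
\begin{equation}\label{main}
\lim_{\ell\to\infty}\frac{\si_{\max}(\ell)}{\ell^2}=\frac1{\area(B_Y)}
=\left(2\sum_v\ell(v)\log\frac{\cosh\ell(v)+\cosh(L/2)}{\cosh\ell(v)-1}\right)^{-1}
\end{equation}
and the extremal currents of $X$ are exactly the positive multiples of $\mu_Y$.
\end{defi}

In that case, any primitive geodesics $\gamma_k$ with $\si(\gamma_k)/\ell(\gamma_k)^2\to c(X)$ satisfy $\gamma_k/\ell(\gamma_k)\to\mu_Y/\ell(\mu_Y)$. They spend almost all their time following simple closed geodesics of $Y$, and a definite fraction of it following each one.

\begin{theo}\label{many}
\begin{enumerate}[(1)]
\item For each compact oriented surface of positive genus and negative Euler characteristic, there is a non-empty open set of hyperbolic metrics governed by a one-holed torus.
\item There is $p>0$ such that, for every $g\ge2$, a Weil--Petersson random closed surface of genus $g$ is governed by a one-holed torus with probability at least $p$.
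\end{enumerate}
\end{theo}

Theorem~\ref{many} follows from a criterion which makes no reference to the topology of $X$.

\begin{defi}\label{adm}
Let $a$ be an interior simple closed geodesic of length $\eps$. A \emph{return} is a geodesic segment which meets $a$ only at its two ends, and is perpendicular to $a$ there. Let $\delta$ be a shortest return and $d$ its length. For $0<\kappa\le1/3$, the pair $(X,a)$ is \emph{$\kappa$-admissible} if:
\begin{enumerate}[(i)]
\item $\delta$ joins the two sides of $a$, every other return has length at least $d+\kappa$, and every return with both ends on one side has length at least $d+1+\kappa$;
\item every primitive closed geodesic other than $a$ has length at least $\kappa$;
\item at each point of $X$, the loops of length at most $\eps^{1/3}d$ generate a cyclic group.
\end{enumerate}
The arc $\delta$ is then simple, and $a\cup\delta$ fills a one-holed torus.
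\end{defi}

\begin{theo}\label{criterion}
For each $\kappa$ there is $\eps_0>0$, depending on nothing else, such that if $(X,a)$ is $\kappa$-admissible and $\ell(a)<\eps_0$, then the torus filled by $a\cup\delta$ governs $X$.
\end{theo}

\begin{rem}
The number $1$ in (i) cannot be lowered. By Lemma~\ref{estimates}, $\area(B_Y)=4\eps(d+1-\log4+o(1))$ as $\eps\to0$. Suppose a return of length $d'$ has both ends on one side. Following it, and then $a$ for a distance $\tau$, gives a curve of length at most $d'+\tau-\log4$ with at least $\tau/\eps-O(1)$ self-intersections. Taking $\tau=d'-\log4+O(\eps)$ shows that \eqref{main} fails for small $\eps$ if $d'\le d+1-\kappa$.
\end{rem}

For word length on the doubly-punctured plane, the powers of one figure-eight realize the maximum \cite{CP2}. Nothing of this kind happens for hyperbolic length.

\begin{theo}\label{finite}
On any hyperbolic surface $X$, no finite weighted sum of closed geodesics is extremal. In particular, $\si(\gamma)<c(X)\ell(\gamma)^2$ for every primitive $\gamma$.
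\end{theo}

\subsection{Questions and related results}

Basmajian \cite{Ba2} proved that $\si_{\max}(\ell)$ has order $\ell^2$. Diop and Gaye \cite{DG} settled the odd-length bound conjectured in \cite{CP2} for closed geodesics.

The closest work is Torkaman's \cite{To}. On closed surfaces she studies $I(X)=\sup i(\alpha,\beta)/(\ell(\alpha)\ell(\beta))$ and its diagonal version $I_\Delta(X)=2c(X)$. She proves that $I/2\le I_\Delta\le I$, and that in fixed genus $I(X)\sim1/(2s\log(1/s))$ as the systole $s$ tends to $0$. She asks whether $I_\Delta=I/2$ always. This fails on every governed surface. Indeed, if $\nu,\nu'$ are currents of length one realizing $I$, equality would force $Q(\nu)=Q(\nu')=0$ and make $\nu+\nu'$ extremal. But $\mu_Y$ contains three pairwise crossing geodesics, so it is not a sum of two measured laminations.

Several ingredients below have earlier sources. McShane and Rivin \cite{MR1,MR2} studied the stable norm of a hyperbolic torus and found its corners at rational slopes; the $t_v$ are the sizes of these corners. Among weighted sums of simple curves of $Y$, the extremality of $\mu_Y$ amounts to Busemann's solution of the isoperimetric problem in a normed plane \cite{Bus}. Our task is to exclude all other curves. Sorting geodesics by the gaps in which they end is the method of the identities of Basmajian \cite{Ba1} and McShane \cite{Mc}. Counting crossings of graphs over $\Z$ is familiar from Aubry--Mather theory \cite{Ban}, and comparing length with winding in a collar is central to \cite{To}. For trigonometry and the collar lemma we refer to \cite{Bu}.

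Our results do not give $c(X)$ for all $X$, and two questions stand out.

\begin{ques}
What is $c(X)$ when $X$ is a hyperbolic pair of pants?
\end{ques}

\begin{ques}
Does the probability in Theorem~\ref{many}(2) converge as $g\to\infty$?
\end{ques}

\section{A lattice model}\label{model}

In this section $Y$ is any embedded one-holed torus and $a$ is any simple closed geodesic interior to it, of length $\eps$. Let $\delta$ be the simple return in $Y$ joining the two sides of $a$, and $d$ its length. Then
\begin{equation}\label{pentagon}
\sinh(d/2)\sinh(\eps/2)=\cosh(L/4),\qquad\text{so that}\qquad t_a=2\log\cosh(d/2).
\end{equation}

\subsection{Monotone words}

Identify the interior of $Y$ with the quotient by $\Z^2$ of the plane punctured at $\Z\times(\Z+\frac12)$, so that $a$ is the line $\{\frac12\}\times\R$ and $\delta$ is $[-\frac12,\frac12]\times\{0\}$. Let $b$ be the horizontal curve. We identify a simple curve with its slope, and with the corresponding primitive vector. Thus $a=\infty$ and $i(v,w)=|\det(v,w)|$. For the curves of integer slope,
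\begin{equation}\label{twist}
\cosh(\ell(n)/2)=\cosh(d/2)\cosh(\tau_n/2),\qquad \tau_n=\tau_0+n\eps,
\end{equation}
where $\tau_0$ is a twist parameter.

A curve $\gamma$ is \emph{monotone} if it has a cyclic word $a^{n_1}b\cdots a^{n_k}b$ with $k\ge1$ and $n_j\in\Z$. Here $k=i(\gamma,a)$. We call the $n_j$ its \emph{entries}, extend them periodically, and choose integer \emph{heights} $h_j$ with $h_j-h_{j-1}=n_j$. Any graph with the same periodicity as $h$ which passes through the \emph{windows} $\{j\}\times(h_j-\frac12,h_j+\frac12)$ represents $\gamma$. All simple curves other than $a$ and $\partial Y$ are monotone.

A \emph{pinned arc} of duration $m\ge1$ is a sequence $\eta=(\eta_0,\dots,\eta_m)$ with $\eta_0,\eta_m\in\Z+\frac12$ and the other terms in $\Z$, taken up to adding an integer. Its crossing number with $\gamma$ is
$$\langle\gamma,\eta\rangle=\sum_{j=1}^k\sum_{c\in\Z}\#\{\text{sign changes of }(h_{j+l}-\eta_l-c)_{0\le l\le m}\},$$
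where zeros are deleted before sign changes are counted.

In $\mathbb H^2$, each lift $A$ of $a$ has a front and a back. The lifts of $\delta$ leaving its front end on the \emph{successors} of $A$; those arriving at its back come from its \emph{predecessors}. A \emph{chain} is a sequence of lifts, each a successor of the one before. The axis of a monotone curve crosses a bi-infinite chain. Its entries correspond to the lifts of $a$ in this chain, and its heights to the lifts of $\delta$ between them. Heights label the successors of a given lift by consecutive integers, in their order along that lift. We give the intervening half-integer labels to the \emph{gaps} between successors on the circle at infinity, and do the same for predecessors.

Up to deck transformations, a pinned arc $\eta$ is thus a chain $A_1,\dots,A_m$ together with a gap $U^-$ behind $A_1$ and a gap $U^+$ in front of $A_m$. Let $W_\eta>0$ be the Liouville measure of $U^-\times U^+$. This measure is normalized so that the geodesics crossing a segment have measure equal to its length.

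\begin{lem}\label{crofton}
For monotone $\gamma$,
$$\ell(\gamma)=t_a\,i(\gamma,a)+\sum_\eta W_\eta\langle\gamma,\eta\rangle .$$
Also $\sum_\eta W_\eta\, m(\eta)=\eps$, where $m(\eta)$ is the duration.
\end{lem}

\begin{proof}
The lifts of $a$ crossed by a geodesic $\xi$ fall into maximal chains. For almost every $\xi$ these are finite, because the limit set of $\pi_1Y$ has measure zero. Each maximal chain, with the gaps containing the ends of $\xi$, gives a pinned arc. Measuring the geodesics which cross one lift of $a$, modulo its stabilizer, gives the second identity.

Now measure, modulo a period, the geodesics $\xi$ crossing an axis of $\gamma$. Those which cross no member of its chain are exactly those separating two consecutive members. They have measure $2\log\cosh(d/2)=t_a$ for each consecutive pair.

Any other $\xi$ has a maximal chain which shares a single block $A_{l_1},\dots,A_{l_2}$ with the chain of $\gamma$. The relative position of the two chains is given by a pair $(j,c)$ for which $h_{j+l}-\eta_l-c$ vanishes when $l_1\le l<l_2$ and is non-zero at $l_1-1$ and $l_2$. The two non-zero signs record on which sides of the axis the ends of $\xi$ lie. So $\xi$ crosses the axis precisely when the block is a sign change.
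\end{proof}

\subsection{Pulling a word taut}

Given a monotone $\gamma$, choose real numbers $f_j$, with $f-h$ of period $k$ and $|f_j-h_j|\le\frac12$, minimizing $\sum_{j=1}^k(f_j-f_{j-1})^2$. The polygonal graph of $f$ is the \emph{string} of $\gamma$. An index $j$ is an \emph{upper contact} if $f_j=h_j+\frac12$ and a \emph{lower contact} if $f_j=h_j-\frac12$. After a vertical translation we may assume there is a contact. By minimality, the slope of the string can increase only at upper contacts and decrease only at lower contacts.

The contacts are exactly the punctures on the string. They divide it into \emph{edges}, each a primitive vector. Let $\gamma^*$ be the sum of the simple curves given by the edges in one period. For a pinned arc we define the string and $\eta^*$ in the same way, keeping the two ends fixed. Let $\eta_v$ be the pinned arc whose string is a single edge of slope $v$, and write $W_v=W_{\eta_v}$.

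An edge of $\gamma$ is a \emph{peak} if it runs from an upper to a lower contact, and a \emph{valley} if it runs from a lower to an upper one. Peaks and valleys alternate. From a valley to the next peak the slope does not decrease. We call the closed interval between their slopes a \emph{swing}. Let $T_\gamma(v)$ be the number of swings in a period which contain $v$. If $\gamma$ is simple, its string is a line with contacts of one kind only, so $\gamma^*=\gamma$ and $T_\gamma=0$. All this notation is extended linearly to weighted sums.

\begin{lem}\label{taut}
Let $\gamma,\gamma'$ be monotone, and let $\eta$ be a pinned arc whose last edge has slope $r$. Then
\begin{gather*}
i(\gamma,\gamma')\le i(\gamma^*,\gamma'^*)+2T_\gamma(\gamma'^*),\\
i(\gamma^*,\eta^*)+2T_\gamma(r)\le\langle\gamma,\eta\rangle\le i(\gamma^*,\eta^*)+2T_\gamma(\eta^*).
\end{gather*}
\end{lem}

\begin{proof}
Put $p_j=f_j-f_{j-1}$. Let $\sigma_j(v)=1$ if $p_j>v$, or if $p_j=v$ and this step belongs to a peak. Otherwise let $\sigma_j(v)=-1$. This is non-increasing in $v$ and constant along edges. As a function of $j$, it rises only at upper contacts and falls only at lower ones, and it rises once for each swing containing $v$. With $y=h-f$, summation by parts over a period gives
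\begin{equation}\label{sigma}
\sum_j|\sigma_{j+1}(v)-\sigma_j(v)|=4T_\gamma(v),\qquad
\sum_j\sigma_j(v)(y_j-y_{j-1})=2T_\gamma(v).
\end{equation}

\emph{Upper bounds.} Push each contact slightly into its window, keeping the edges straight. This gives a representative $\hat\gamma$ of $\gamma$. We count its crossings with the lines of slope $v$ through the punctures. An edge $w$ contributes $i(w,v)+\sigma(v)$ if it is a peak, $i(w,v)-\sigma(v)$ if it is a valley, and $i(w,v)$ otherwise. The total per period is $i(\gamma^*,v)+2T_\gamma(v)$.

These lines are the union of the translates of one edge of slope $v$. Summing over the edges of $\gamma'$, and pushing the string of $\gamma'$ off the punctures by a much smaller amount, gives the bound for $i(\gamma,\gamma')$. The upper bound for $\langle\gamma,\eta\rangle$ follows likewise, since each sign change forces $\hat\gamma$ to cross the corresponding translate of the string of $\eta$.

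\emph{Lower bound.} Let the string of $\eta$ have heights $\eta_l-y'_l$ and slopes $r_1,\dots,r_m$. Fix $j$, and put $z_l=h_{j+l}-\eta_l$ and $\varsigma_l=\sigma_{j+l}(r_l)$. On each maximal stretch where $\varsigma$ is constant, every integer $c$ strictly between the end values of $z$ yields a sign change. As $z_0,z_m$ are half-integers and the other $z_l$ are integers, the contribution of $j$ to $\langle\gamma,\eta\rangle$ is at least
\begin{equation}\label{dual}
\sum_{l=1}^m\varsigma_l(z_l-z_{l-1})-\frac12\sum_{l=1}^{m-1}|\varsigma_{l+1}-\varsigma_l|.
\end{equation}
Substitute $z_l-z_{l-1}=(p_{j+l}-r_l)+(y_{j+l}-y_{j+l-1})-(y'_l-y'_{l-1})$ and sum over $j$. The first term gives $\sum_{j,l}|p_j-r_l|=i(\gamma^*,\eta^*)$. The second gives $2\sum_{l\le m}T_\gamma(r_l)$, by \eqref{sigma}. For the third, note that $y'_0=y'_m=0$, that $y'_l=-\frac12$ where $r_{l+1}>r_l$, and that $y'_l=\frac12$ where $r_{l+1}<r_l$. Summation by parts turns it into
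$$S=\frac12\sum_{l<m}\sum_j|\sigma_j(r_{l+1})-\sigma_j(r_l)|.$$
By the triangle inequality and \eqref{sigma}, the subtracted terms in \eqref{dual} total at most $2\sum_{l<m}T_\gamma(r_l)+S$. What remains is the stated bound.
\end{proof}

\begin{prop}\label{muY}
We have $i(\mu_Y,v)=\ell(v)$ for every simple closed geodesic $v$ interior to $Y$. The number $Q_0=Q(\mu_Y)$ satisfies $\ell(\mu_Y)=2Q_0$ and $\area(B_Y)=4Q_0$. In particular $c(X)\ge1/\area(B_Y)$.
\end{prop}

\begin{proof}
Put $\mu_0=t_aa+\sum_\eta W_\eta\eta^*$. For simple $v\ne a$, Lemma~\ref{taut} gives $\langle v,\eta\rangle=i(v,\eta^*)$. So by Lemma~\ref{crofton}, $i(\mu_0,v)=\ell(v)$ for all $v$, including $a$. Since $i(\mu_0,a+b)$ is finite, $\mu_0$ has finite length.

Given $v$, choose $w$ with $i(v,w)=1$. For any simple $u$,
$$i(u,w+nv)+i(u,w-nv)-2n\,i(u,v)=2\max\{i(u,w)-n\,i(u,v),0\}.$$
Hence $\ell(w+nv)+\ell(w-nv)-2n\ell(v)$ tends to twice the coefficient of $v$ in $\mu_0$. By \eqref{pentagon} and \eqref{twist}, with $v$ in the role of $a$, it also tends to $2t_v$. Thus $\mu_0=\mu_Y$, and $\ell(\mu_Y)=i(\mu_Y,\mu_Y)$.

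Finally, the support function of $B_Y$ is $\sum t_v|\det(v,\cdot)|$. So the determinant identifies $B_Y$ with the Minkowski sum of the segments $t_v[-v,v]$, whose area is $4\sum_{\{v,w\}}t_vt_w|\det(v,w)|=4Q_0$.
\end{proof}

For a finite weighted sum $\mu$ of monotone curves, the three results above give
\begin{gather}
Q(\mu)\le Q(\mu^*)+T_\mu(\mu^*),\label{gain}\\
\ell(\mu)-\ell(\mu^*)=\sum_\eta W_\eta\big(\langle\mu,\eta\rangle-i(\mu^*,\eta^*)\big)\ge2\sum_vW_vT_\mu(v),\label{cost}
\end{gather}
and every term of the middle sum in \eqref{cost} is non-negative. So swings may create crossings, but they cost length. The next section shows that the cost is the greater when $a$ is short.

\section{The upper bound for monotone words}

Put $\Phi=\ell-Q$, so that $\Phi(\mu_Y)=Q_0$. If some positive multiple $\mu$ of a current has $\Phi(\mu)\ge Q_0$, then
\begin{equation}\label{amgm}
Q(\mu)\le\ell(\mu)-Q_0\le\ell(\mu)^2/(4Q_0),
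\end{equation}
which is the bound we want for that current.

\subsection{Farey coordinates}

Let $x_n(\gamma)$ be the number of entries of $\gamma$ equal to $n$. A rational slope $v\notin\Z$ is, as a vector, the sum of its Farey parents $v'<v''$. If $w=xv'+yv''$ with $x,y\ge0$, put $u_v(w)=\min(x,y)$. For other simple $w$ put $u_v(w)=0$. Then
\begin{equation}\label{ucorner}
i(w,v')+i(w,v'')-i(w,v)=2u_v(w).
\end{equation}

\begin{lem}\label{euclid}
For rational slopes $w,\bar w$ and any function $T$ on rational slopes,
\begin{align*}
i(w,\bar w)&=\sum_{n,n'}|n-n'|\,x_n(w)x_{n'}(\bar w)-2\sum_{v\notin\Z}u_v(w)u_v(\bar w),\\
T(w)&=\sum_nx_n(w)T(n)+\sum_{v\notin\Z}u_v(w)\big(T(v)-T(v')-T(v'')\big).
\end{align*}
\end{lem}

\begin{proof}
Both come from Euclid's algorithm, started in a basis $(n,n+1)$, where the coordinates of $w\in[n,n+1]$ are $x_n(w),x_{n+1}(w)$. If $w=xv'+yv''$ with $x\ge y$, then $w=(x-y)v'+yv$. This step increases $xT(v')+yT(v'')$ by $u_v(w)(T(v)-T(v')-T(v''))$. The case $x\le y$ is symmetric, and the second identity follows.

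The first identity is clear unless $w,\bar w$ lie in a common interval $[n,n+1]$. In that case its first sum exceeds $i(w,\bar w)$ by $2\min(x\bar y,\bar xy)$. If $w,\bar w$ lie on the same side of $v$, one step of the algorithm lowers this minimum by $u_v(w)u_v(\bar w)$. If $v$ lies between them, the minimum equals $u_v(w)u_v(\bar w)$ and no later slope contributes.
\end{proof}

Let $\mu_1=\mu_Y-t_aa$, and write $x_n^0=x_n(\mu_1)$ and $u_v^0=u_v(\mu_1)$. Note that $\sum x_n^0=i(\mu_1,a)=\eps$.

\begin{lem}\label{estimates}
As $\eps\to0$, uniformly in $Y$, in $v\notin\Z$ and in $n\in\Z$,
$$W_v\sim u^0_v,\qquad W_n\sim x_n^0\sim\frac{\eps^2}{4\cosh^2(\tau_n/2)},\qquad Q_0=\eps\,(d+1-\log4+o(1)).$$
\end{lem}

\begin{proof}
By \eqref{pentagon}, $d\ge2\log(3/\eps)$ for small $\eps$.

We first show that $W_v\sim t_v$ for every rational $v$. Recall that $t_v$ is the sum of $W_\eta$ over all pairs consisting of a pinned arc $\eta$ and an edge of slope $v$ in its string. So $W_v\le t_v$. Let $A_1,\dots,A_m$ and $U^\pm$ represent $\eta_v$. Along such an edge, $\eta$ has the same interior heights as $\eta_v$, and its two end heights differ from those of $\eta_v$ by at most $\frac12$. The pairs therefore give disjoint subsets of $\hat U^-\times\hat U^+$, where $\hat U^\pm$ is $U^\pm$ together with the intervals cut off by the two adjacent successors or predecessors.

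Parametrize ideal points by their orthogonal projections to $A_m$. The Liouville density on geodesics crossing $A_m$ is then $ds\,ds'/(4\cosh^2\frac{s-s'}2)$. The intervals $U^+\subset\hat U^+$ have lengths $\eps\mp2\log\coth(d/2)=\eps+O(\eps^2)$. So replacing $\hat U^+$ by $U^+$ changes the measure by a factor $1+O(\eps)$. The same holds at the other end, and $W_v\sim t_v$ follows.

For rational $w$ we have $t_w\le\eps$ and $\ell(w)\ge d$. The formula for $t_w$ then gives $t_w\sim4\cosh^2(L/4)e^{-\ell(w)}$. By \eqref{ucorner}, $\ell(v)=\ell(v')+\ell(v'')-2u_v^0$, and $u_v^0\le\eps$. So each slope is longer than either parent by at least $d-2\eps$. The slopes contributing to $u_v^0$ are $v$ and its descendants in the Farey tree. There are $2^k$ of them at depth $k$, each with $u_v(w)\le2^k$. Hence $u_v^0\sim t_v$, and in the same way $x_n^0\sim t_n$. The asymptotic value of $t_n$ comes from \eqref{pentagon} and \eqref{twist}.

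Finally,
$$2Q_0=\ell(\mu_Y)=2\eps t_a+\sum_{w\ne a}t_w\big(\ell(w)-t_a\,i(w,a)\big).$$
Each bracket lies between $0$ and $\sum_nx_n(w)(\ell(n)-t_a)$. So the last sum lies between $\sum t_n(\ell(n)-t_a)$ and $\sum x_n^0(\ell(n)-t_a)$. Both are asymptotic to
$$\eps\int_{\R}\frac{2\log(2\cosh(\tau/2))}{4\cosh^2(\tau/2)}\,d\tau=-\eps\int_0^1\log\big(s(1-s)\big)\,ds=2\eps.$$
Since $t_a=d-\log4+o(1)$, the estimate of $Q_0$ follows.
\end{proof}

\subsection{The cost of a swing}

\begin{prop}\label{monotone}
The following holds for all sufficiently small $\eps$, uniformly in $Y$. Every finite weighted sum $\mu$ of monotone curves with $i(\mu,a)=\eps$ satisfies $\Phi(\mu)\ge Q_0$. Along any sequence of such sums with $\Phi(\mu)\to Q_0$, the weighted number of occurrences of each finite block of entries tends to its value for $\mu_1$.
\end{prop}

\begin{proof}
Write $T=T_\mu$, $x_n=x_n(\mu)$, $x_n^*=x_n(\mu^*)$ and $u_v=u_v(\mu^*)$. Put
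$$G_n=\sum_{m\le n}(x_m-x_m^0),\qquad G_n^*=\sum_{m\le n}(x^*_m-x_m^0).$$
Since $i(\mu^*-\mu_1,a)=0$, Proposition~\ref{muY} and Lemma~\ref{euclid} give
$$\Phi(\mu^*)-Q_0=-Q(\mu^*-\mu_Y)=-Q(\mu^*-\mu_1)=\sum_n(G_n^*)^2+\sum_{v\notin\Z}(u_v-u_v^0)^2.$$

A swing which contains $v$ but neither of its parents has its valley and its peak strictly between those parents. Each of these two edges contributes at least its weight to $u_v$. Therefore $T(v)-T(v')-T(v'')\le\min(T(v),u_v/2)$, and Lemma~\ref{euclid} yields
$$T(\mu^*)\le\sum_nx_n^*T(n)+\sum_{v\notin\Z}u_v\min(T(v),u_v/2).$$

Set $\theta=1/100$. By Lemma~\ref{estimates} we may assume that $2(1-\theta/4)W_n\ge(2-\theta)x_n^0$, that $2(1-\theta/4)W_v\ge\frac65u_v^0$, and that $x^0_{n\pm1}\le2x_n^0$. Combining the last two displays with \eqref{gain} and \eqref{cost}, we obtain
\begin{equation}\label{split}
\Phi(\mu)-Q_0\ge\frac\theta4\big(\ell(\mu)-\ell(\mu^*)\big)+\sum_{v\notin\Z}R_v+R,
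\end{equation}
where
\begin{align*}
R_v&=(u_v-u_v^0)^2+\tfrac65u_v^0T(v)-u_v\min(T(v),u_v/2),\\
R&=\sum_n(G_n^*)^2+\sum_nT(n)\big((2-\theta)x_n^0-x_n^*\big).
\end{align*}

\emph{Non-integer slopes.} If $u_v\le\frac65u_v^0$ then clearly $R_v\ge0$. Otherwise $R_v$ is least when $T(v)=u_v/2$. There it equals $\frac12u_v^2-\frac75u_vu_v^0+(u_v^0)^2$, which is a positive definite form.

\emph{Integer slopes.} Lemma~\ref{taut}, applied to $\eta_n$, says that
$$\sum_m|m-n|x_m=\sum_m|m-n|x_m^*+2T(n).$$
Taking differences in $n$ gives $G_n-G_n^*=T(n+1)-T(n)$. Summing by parts,
$$\sum G_n^2-\sum(G_n^*)^2=-\sum T(n)(x_n+x_n^*-2x_n^0),$$
and so
$$R=\sum_nG_n^2+\sum_J\big(x(J)-\theta x^0(J)\big).$$
Here the second sum is the weighted sum over swings, and $x(J)$, $x^0(J)$ are sums over the integers $m,\dots,m'$ in $J$.

Suppose the term of $J$ is negative. Then $G_{m-1}-G_{m'}=x^0(J)-x(J)\ge\frac12x^0(J)$, so $x^0(J)\le4|G_{m'}|$ or $x^0(J)\le4|G_{m-1}|$. Consider the swings of the first kind with a given $m'$. Each contributes at least $-4\theta|G_{m'}|$ per unit weight. The first entry of $\mu$ along a peak of slope $p$ lies in $(p,p+1]$, so for these swings it equals $m'+1$. Their total weight is thus at most
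$$x_{m'+1}=x^0_{m'+1}+G_{m'+1}-G_{m'}\le9|G_{m'}|+|G_{m'+1}|,$$
because the existence of one of them gives $x^0_{m'+1}\le2x^0(J)\le8|G_{m'}|$. Summed over $m'$, swings of the first kind contribute at least $-40\theta\sum G_n^2$. The second kind is symmetric, since the first entry along the valley is $m-1$. Hence $R\ge\frac15\sum G_n^2$, and $\Phi(\mu)\ge Q_0$.

\emph{Near equality.} If $\Phi(\mu)\to Q_0$, every term of \eqref{split} tends to $0$. By \eqref{cost}, $\langle\mu,\eta\rangle-i(\mu^*,\eta^*)\to0$ for each $\eta$, and $T(v)\to0$ for each $v$. It follows that $u_v\to u_v^0$ and $G_n^*\to0$. Now $i(\mu^*-\mu_1,n+1)-i(\mu^*-\mu_1,n)=2G_n^*$, so Lemma~\ref{euclid} gives
$$\langle\mu,\eta\rangle-\langle\mu_1,\eta\rangle-m(\eta)\,i(\mu^*-\mu_1,b)\to0.$$
Given a block of entries, take its heights and move the first and the last by $\pm\frac12$. This produces four pinned arcs $\eta^{\pm\pm}$ of equal duration. In the alternating sum
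$$\langle\mu,\eta^{+-}\rangle+\langle\mu,\eta^{-+}\rangle-\langle\mu,\eta^{++}\rangle-\langle\mu,\eta^{--}\rangle,$$
a position $(j,c)$ contributes $2$ if all the heights of the block match there. Otherwise its count of sign changes is a function of the first sign plus a function of the second, and it contributes $0$. So the sum is twice the number of occurrences, and it converges to its value for $\mu_1$.
\end{proof}

\section{Arbitrary curves}

Now let $(X,a)$ be $\kappa$-admissible. Constants $C$ depend only on $\kappa$, and $o(1)$ tends to $0$ with $\eps$, uniformly over all such pairs. Set
$$r=\kappa/100,\qquad \eps\sinh\rho=r,\qquad d_0=d-2\rho,\qquad\Lambda=\eps^{1/3}d.$$
The open $\rho$-neighborhood $\CC$ of $a$ is an embedded collar. For small $\eps$, its boundary circles have length between $r$ and $2r$. Moreover $d_0\ge2\log(1/r)>10$. Also $d_0\ge\Lambda$, since either $\Lambda\le1$ or $d_0\ge d/2$.

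\subsection{Visits and excursions}

A closed geodesic which crosses $a$ is divided into \emph{visits} to $\CC$ and \emph{excursions} outside it. A visit $V$ is either \emph{crossing} or \emph{turning}, according as it leaves by the opposite boundary circle or by the same one. Let $|V|$ be its length and $\tau(V)\le|V|$ the length of its orthogonal projection to $a$.

Two lifted visits cross at most once. A lift which crosses a turning one has an endpoint between the endpoints of the latter. This gives the following upper bounds for the number of crossings of $V$ with $V'$:
\begin{equation}\label{visits}
\begin{array}{ll}
(\tau+\tau')/\eps+1&\text{if both are crossing},\\
\tau/\eps+1&\text{if $V$ is turning and $V'$ is crossing},\\
2\min(\tau,\tau')/\eps+2&\text{if both are turning, on the same side}.
\end{array}
\end{equation}
Turning visits on opposite sides are disjoint. A turning visit satisfies $\sinh(|V|/2)=\cosh\rho\,\sinh(\tau/2)$, whence
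\begin{equation}\label{turn}
|V|+d_0\ge d+2\log\sinh(\tau/2).
\end{equation}
Call it \emph{deep} if $\tau\ge\sqrt d$, and \emph{shallow} otherwise.

A lifted excursion $E$ joins the collars of two distinct lifts of $a$. Their common perpendicular projects to a return, the \emph{type} of $E$. The \emph{excess} $\ex(E)=|E|-d_0$ is at least the length of this return minus $d$. In particular $|E|\ge d_0$, so $\sum_V(|V|+d_0)\le\ell$ on a geodesic of length $\ell$. The number of visits is therefore at most $\ell/\Lambda$.

By \eqref{turn}, a turning visit with $\tau\ge\sqrt\eps$ has $|V|+d_0\ge d/3$. So a shallow visit $V$ satisfies $\tau=o(|V|+d_0)$. Separating the turning visits $V'$ with $\tau'\ge\sqrt\eps$ from the others, we also find
\begin{equation}\label{shallow}
\sum_{V'\text{ turning}}\frac{\min(\tau,\tau')}\eps\le\frac\ell{\eps d}\,(3\tau+\eps^{1/6})=\frac{\ell}{\eps d}\;o(|V|+d_0).
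\end{equation}

\begin{lem}\label{excursions}
The number of transverse crossings of two excursions $E,E'$ is at most
$$C\,\frac{1+\Lambda}{\Lambda^2}\,|E||E'|,\qquad\text{and at most}\qquad
\frac{Cd}{\Lambda^2}\Big((1+\ex E)|E'|+(1+\ex E')|E|\Big).$$
\end{lem}

\begin{proof}
Cut $E$ into at most $3|E|/\Lambda$ pieces of length at most $\Lambda/2$, and likewise $E'$. Let $K,K'$ be lifts of two pieces, crossing at a point $z$. A deck transformation which carries $K'$ across $K$ moves $z$ by at most $\Lambda$. By (iii), all such transformations are powers of one primitive element $\alpha$, of length $\lambda$ say. If the projections of $K,K'$ to its axis have lengths $w\lambda,w'\lambda$, the pieces cross at most $w+w'+1$ times. We claim that
$$w\le C\big(1+\min(\ex E,\Lambda)\big).$$

If the axis is a lift of $a$, then $K$ lies in a half-plane at distance at least $\rho$ from it. So $w\eps\le2/\sinh\rho$, that is, $w\le2/r$.

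Otherwise $\lambda\ge\kappa$, and $w\le\Lambda/\kappa$. Suppose $w\ge1$, and let the ends $y,y'$ of $K$ be at distances $s,s'$ from the axis. Then $|K|\ge s+s'+w\lambda-C$. On the other hand, $y$ is within $s+s'+\lambda$ of $\alpha^jy'$ for two consecutive values of $j$. Let the lift of $E$ through $K$ run from the collar of $A$ to that of $A'$. As $\alpha$ fixes no lift of $a$, one of the two values has $\alpha^jA'\ne A$. The collars of these two lifts are at least $d_0$ apart, so $d_0\le|E|-(w-1)\lambda+C$. This proves the claim.

Summing over pairs of pieces gives the first bound. For the second, use in addition $|E|(1+\min(\ex E,\Lambda))\le3d(1+\ex E)$.
\end{proof}

From now on $\mu$ is a positive multiple of a closed geodesic crossing $a$, and all counts and sums carry its weight. Let $N=i(\mu,a)$ be the number of crossing visits. Choose a side of $a$ with the most deep visits, and let $P$ be the number of deep visits on that side.

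\begin{lem}\label{apriori}
If $Q(\mu)\ge\ell(\mu)^2/(8Q_0)$, then $\ell(\mu)\le C(N+P)d$.
\end{lem}

\begin{proof}
Write $\ell=\ell(\mu)$. At most $N+2P$ visits are crossing or deep, and $\sum\tau\le\ell$. By \eqref{visits}, \eqref{shallow} and Lemma~\ref{excursions},
$$Q(\mu)\le\frac{C(N+P)\ell}\eps+o(1)\frac{\ell^2}{\eps d}+C\,\frac{1+\Lambda}{\Lambda^2}\,\ell^2 .$$
The last term is also $o(1)\ell^2/(\eps d)$. Since $Q_0\le\eps d$ by Lemma~\ref{estimates}, the claim follows.
\end{proof}

\subsection{Surgery; proof of Theorem~\ref{criterion}}

Call an excursion \emph{good} if it has type $\delta$ and lies between two crossing visits, and \emph{bad} otherwise. Put
$$B=\sum_{E\text{ bad}}(1+\ex E).$$

\begin{prop}\label{surgery}
Let $\eps$ be small. Suppose that $Q(\mu)\ge\ell(\mu)^2/(8Q_0)$, and scale $\mu$ so that $N+P=\eps$. Then there is a weighted sum $\mu'$ of monotone curves with $i(\mu',a)=N$ and
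$$\Phi(\mu)\ge\Phi(\mu')+\frac P\eps\,Q_0+rB.$$
\end{prop}

\begin{proof}
By Lemma~\ref{apriori} the scaling is possible, and $\ell(\mu)\le C\eps d$. If there is no bad excursion, $\mu$ is monotone and we take $\mu'=\mu$. Otherwise the bad excursions cut $\mu$ into turning visits and \emph{runs}, a run being a string of crossing visits joined by good excursions. Close up each run with the arc $\delta\setminus\CC$ and two arcs of $\partial\CC$ of length at most $r$. The resulting curves are monotone. Let $\mu'$ be the weighted sum of their geodesics.

\emph{Length.} The number of bad excursions is the number of runs plus the number of turning visits. Hence $\ell(\mu')\le2\ell(\mu)$, and
\begin{equation}\label{lengthdrop}
\ell(\mu)-\ell(\mu')\ge\sum_{E\text{ bad}}(\ex E-2r)+\sum_{V\text{ turning}}(|V|+d_0).
\end{equation}

\emph{Crossings.} Consider a geodesic which crosses the two lifts of $a$ at the ends of a lift of $\delta$. Between their collars it stays within $O(e^{-\rho})=o(1)$ of that lift of $\delta$. Every other lift of $a$ is at distance at least $d/2>\rho+1$ from the lift of $\delta$, since distinct lifts of $a$ are at least $d$ apart. So good excursions have excess at most $1$, and $\mu'$ has only crossing visits and good excursions. Also, each run is homotopic with fixed ends to a segment of its closed geodesic, shorter than a period, extended by two arcs of $\partial\CC$ of length at most $2r$.

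Put $\nu=\mu+\mu'$. It has at most $C\eps d/\Lambda=o(1)$ visits, so it meets each of those arcs $o(1)$ times. A geodesic segment crosses $\nu$ no more often than a homotopic path does. Therefore
$$2Q(\mu)-2Q(\mu')=i(\mu,\nu)-i(\mu',\nu)\le o(B)+\sum_{E\text{ bad}}\#(E\cap\nu)+\sum_{V\text{ turning}}\#(V\cap\nu),$$
where only transverse crossings are counted.

The sum of $1+\ex E'$ over the excursions of $\nu$ is at most $B+4\eps$. The total length of the bad excursions is at most $C\eps d$, and also at most $dB$. By the second bound of Lemma~\ref{excursions}, the first sum is at most $C\eps d^2\Lambda^{-2}B=o(B)$.

For the second sum we use \eqref{visits}. The current $\nu$ has $2N$ crossing visits, and at most $P$ deep visits on each side. Apart from the additive constants, these meet a deep visit $V$ at most $2(N+P)\tau/\eps=2\tau$ times. The additive constants total $o(B)$. Pairs involving a shallow visit are controlled by \eqref{shallow} and by $\tau=o(|V|+d_0)$. Altogether,
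\begin{equation}\label{crossdrop}
Q(\mu)-Q(\mu')\le o(B)+\sum_{V\text{ deep}}\tau(V)+o(1)\sum_{V\text{ shallow}}(|V|+d_0).
\end{equation}

\emph{Balance.} Let $P'$ be the number of turning visits not counted in $P$. Subtract \eqref{crossdrop} from \eqref{lengthdrop}. By \eqref{turn}, each deep visit contributes at least $d-\log4-o(1)$. Each turning visit contributes at least $3$. Thus
\begin{multline*}
\Phi(\mu)-\Phi(\mu')\ge P(d-\log4-o(1))+3P'\\
+r\sum_{E\text{ bad}}\ex E+\sum_{E\text{ bad}}\big((1-2r)\ex E-3r\big).
\end{multline*}

Consider the last sum. A bad excursion of type $\delta$ is next to a turning visit. So there are at most $2(P+P')$ of these, each contributing at least $-3r$. Let $M$ be the number of the other bad excursions. By (i), each contributes at least $\kappa/2$, and at least $1+\kappa/2$ if both its ends lie on one circle of $\partial\CC$.

There are at least $P-P'$ excursions of this last kind. Indeed, on each circle the ends of visits match the ends of excursions. Subtracting the two counts, the surplus of turning visits on the chosen side equals the surplus of excursions with both ends on that side.

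The last sum is therefore at least $\frac\kappa4M+(1+\frac\kappa4)(P-P')-6r(P+P')$. With Lemma~\ref{estimates}, this gives for small $\eps$
$$\Phi(\mu)-\Phi(\mu')\ge\frac P\eps\,Q_0+\frac\kappa6(M+P+P')+r\sum_{E\text{ bad}}\ex E.$$
There are at most $M+2(P+P')$ bad excursions, so the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
Let $\mu$ be as in Proposition~\ref{surgery}. If $N>0$, put $\mu''=(\eps/N)\mu'$. Since $N\le\eps$ and $Q$ is quadratic, $\Phi(\mu')\ge(N/\eps)\Phi(\mu'')$. By Proposition~\ref{monotone},
\begin{equation}\label{slack}
\Phi(\mu)-Q_0\ge\frac N\eps\big(\Phi(\mu'')-Q_0\big)+rB\ge0,
\end{equation}
the first term being omitted when $N=0$. So \eqref{amgm} holds for $\mu$. Weighted closed geodesics crossing $a$ are dense among currents, and hence $c(X)\le1/(4Q_0)$. Together with Proposition~\ref{muY}, this proves \eqref{main} and shows that $\mu_Y$ is extremal.

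For uniqueness, fix $X$ and approximate an extremal current projectively by weighted geodesics $\mu_k$ crossing $a$, scaled as above. Their lengths are bounded, so
$$\Phi(\mu_k)-Q_0+(\ell(\mu_k)-2Q_0)^2/(4Q_0)=\ell(\mu_k)^2/(4Q_0)-Q(\mu_k)\longrightarrow0 .$$
Thus $\mu_k$ converges to the multiple $\mu_\infty$ of the given current which has length $2Q_0$. By \eqref{slack}, $B\to0$. Hence $P\to0$, $N\to\eps$ and $\Phi(\mu_k'')\to Q_0$.

The number of runs tends to $0$. So by Proposition~\ref{monotone}, each block of entries occurs within the runs of $\mu_k$ with limiting weight equal to its weight in $\mu_1$. Occurrences of a block are lifts crossing a given finite chain. Letting the chain exhaust that of a lift of a simple curve $v\ne a$, we see that $\mu_\infty$ gives $v$ weight at least $t_v$. So $\nu=\mu_\infty-\mu_1$ is a current, and $i(\nu,a)=\lim N-\eps=0$.

The total length of the bad excursions also tends to $0$. A geodesic in the support of $\mu_\infty$ which leaves $\overline\CC$ is therefore a limit of geodesics making good excursions, and so it crosses $a$ or spirals onto $a$. Spiralling geodesics are not recurrent and carry no mass. Hence $\nu$ is supported in $\overline\CC$ and is a multiple of $a$. Since $\ell(\mu_\infty)=\ell(\mu_Y)$, we conclude that $\mu_\infty=\mu_Y$.
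\end{proof}

\section{Admissible surfaces; proof of Theorem~\ref{many}}

Let $Y,a,\delta$ be as in Section~\ref{model}, and let $Z$ be the closure of $X\setminus Y$.

\begin{lem}\label{inside}
Every return in $Y$ other than $\delta$ has length at least $d+\log4$.
\end{lem}

\begin{proof}
Let $\delta'$ be a shortest such return, of length $d'$. We claim that it is homotopic to a path which follows $\delta$, goes $k\ne0$ times around $a$, and follows $\delta$ back. If $\delta'$ is simple, this follows from the classification of simple arcs in a pair of pants. Otherwise two of its lifts, joining $A_0$ to $A_1$ and $A_2$ to $A_3$, cross at a point. Let $A_0$ be the nearest of the four lifts of $a$ to that point. The returns from $A_0$ to $A_2$ and to $A_3$ are shorter than $\delta'$, so both are lifts of $\delta$. This proves the claim. Now \eqref{pentagon} gives
$$\cosh(d'/2)=\sinh d\,\sinh(|k|\eps/2)\ge2\cosh(d/2).\qedhere$$
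\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}(1)]
For $L\le1$ we have $d=2\log(1/\eps)+O(1)$. A return which leaves $Y$ has length at least $2\log(1/\eps)$ plus the width of the collar of $\partial Y$. Fix $L$ so small that this exceeds $d+2$, and fix the metric on $Z$. By Lemma~\ref{inside} and the collar lemma, (i) and (ii) hold for some $\kappa$ and all small $\eps$. Since $\eps^{1/3}d\to0$, the Margulis lemma gives (iii). These estimates are uniform in the twists and under small changes of $L$ and $Z$. So Theorem~\ref{criterion} applies on an open set.
\end{proof}

For large genus we use the following facts. Here $V_{g,n}(x_1,\dots,x_n)$ is the Weil--Petersson volume with boundary lengths $x_i$, $V_{g,n}$ is its value at $0$, $V_g=V_{g,0}$, and $n$ is bounded.
\begin{enumerate}[(a)]
\item Mirzakhani's integration formula \cite{Mi1}: the integral over moduli space of a sum over a mapping class group orbit of simple multicurves equals, up to a symmetry factor, the integral over their lengths and twists and over the moduli spaces of the complementary pieces.
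\item $V_{g,n+1}\asymp gV_{g,n}$, $V_{g-1,n+2}\asymp V_{g,n}$, and $\sum_{0<j<g}V_{j,1}V_{g-j,1}=O(V_g/g)$ \cite{Mi2}.
\item The ratio of $V_{g,n}(x)$ to $V_{g,n}\prod\frac{\sinh(x_i/2)}{x_i/2}$ lies between $1-O(\sum x_i^2/g)$ and $1$ \cite{NWX}.
\item With probability tending to $1$ as $g\to\infty$, there is no separating simple closed geodesic of length at most $1$ \cite{Mi2}, and at each point the loops of length at most $\frac1{10}\log g$ generate a cyclic group \cite{MT}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{many}(2)]
By part (1) it is enough to treat large $g$. In this proof $C$ is an absolute constant. We will fix small numbers $\beta$ and $\kappa$, and then $\eps_1<\min(\eps_0(\kappa),\kappa,20^{-3})$. Consider the pairs $(Y,a)$ in $X$ with
$$\eps_1/2\le\eps\le\eps_1,\qquad \beta g/2\le e^{L/2}\le\beta g .$$
By (a)--(c), their expected number is comparable to
$$V_g^{-1}\iint\eps L\,V_{g-1,1}(L)\,d\eps\,dL\asymp\beta\eps_1^2 .$$
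Given the geometry of $(Y,a)$, the surface $Z$ is Weil--Petersson distributed and the twist along $\partial Y$ is uniform. By \eqref{pentagon}, $\eps^2e^d\le C\beta g$. We estimate two conditional probabilities.

\emph{A return of length at most $d+2$ leaves $Y$.} For $s\in\partial Y$ let $\phi(s)$ be its distance to $a$ in $Y$. Let $s_\pm$ be the feet of the shortest arcs from $\partial Y$ to the two sides of $a$. These arcs have length $\phi_0\ge\log(1/\eps)$. In the hexagons making up $Y\setminus a$, we have $\sinh\phi(s)\ge\sinh\phi_0\,\min_\pm\cosh|s-s_\pm|$, with distances measured along $\partial Y$. So $\int_{\partial Y}e^{-\phi}\le C\eps$.

In the event under consideration, $Z$ contains an essential arc with ends $z_1,z_2$ for which $\phi(z_1)+\text{length}+\phi(z_2)\le d+2$. An essential arc minimizing this quantity is simple. For suppose two of its lifts crossed. Take the cheapest of the four halves, and join it to a half of the other lift which ends on a different boundary line. The result is essential and no more expensive, and it has a corner, a contradiction.

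The minimizer is thus homotopic to a simple orthogeodesic of $Z$, of length $y$ say, with feet $s_1,s_2$. Since $\phi$ is $1$-Lipschitz,
\begin{equation}\label{spoil}
y\le1\qquad\text{or}\qquad y+\phi(s_1)+\phi(s_2)\le d+C.
\end{equation}

Simple orthogeodesics of $Z$ correspond to embedded pairs of pants with boundary lengths $L,\ell_1,\ell_2$. By (a)--(c), the density of their expected number is at most
$$\frac{CL\,\sinh(\ell_1/2)\sinh(\ell_2/2)}{g\,\sinh(L/2)}\,d\ell_1\,d\ell_2 .$$
If the feet divide $\partial Y$ into arcs of lengths $\lambda$ and $L-\lambda$, then
$$\cosh\tfrac{\ell_1}2=\sinh\tfrac y2\,\sinh\tfrac\lambda2,\qquad\cosh\tfrac{\ell_2}2=\sinh\tfrac y2\,\sinh\tfrac{L-\lambda}2 .$$
The Jacobian of the right-hand sides in $(y,\lambda)$ has absolute value $\frac18\sinh y\,\sinh(L/2)$. As the twist is uniform, the density is at most $Cg^{-1}\sinh y\,dy\,ds_1\,ds_2$. The expected number of orthogeodesics satisfying \eqref{spoil} is therefore at most
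$$Cg^{-1}(L^2+\eps^2e^d)\le C\beta\qquad\text{for large }g.$$

\emph{The surface $Z$ has a non-separating simple closed geodesic shorter than $\kappa$.} By (a)--(c), this has probability at most
$$\frac C{V_{g-1,1}(L)}\int_0^\kappa x\,V_{g-2,3}(x,x,L)\,dx\le C\kappa^2.$$

Fix $\beta$ and $\kappa\le1/3$ so that the two probabilities add up to at most $\frac12$. Keep the pairs for which neither event occurs. Such a pair satisfies (i), by Lemma~\ref{inside}.

For a kept pair, a primitive closed geodesic other than $a$ and shorter than $\kappa$ is simple and disjoint from $a$, by the collar lemma. It cannot cross $\delta$. If it did, going from the nearer end of $\delta$ around it and back would give a one-sided return of length at most $d+\kappa$. So it lies in $Z$, and is separating.

In particular a surface has at most one kept pair: $a$ is its only non-separating simple geodesic shorter than $\kappa$, and $\delta$ is the shortest return. The probability that there is a kept pair thus equals their expected number, which is at least $\beta\eps_1^2/C$.

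Finally, $\eps^{1/3}d\le\frac1{10}\log g$ for large $g$. By (d), conditions (ii) and (iii) hold for the kept pair outside an event whose probability tends to $0$. Theorem~\ref{criterion} completes the proof.
\end{proof}

\section{Finite sums; proof of Theorem~\ref{finite}}

\begin{proof}[Proof of Theorem~\ref{finite}]
Suppose a finite sum $\mu$ is extremal, and scale it so that $i(\mu,\mu)=\ell(\mu)$. Differentiating $Q/\ell^2$ along $\mu+t\gamma$ at $t=0$ gives $i(\mu,\gamma)\le\ell(\gamma)$ for every $\gamma$. By the scaling, equality holds for each component of $\mu$.

Let $\theta$ be the smallest angle at which two lifts of components cross. Choose two such lifts, crossing at $o$ and oriented so as to make the angle $\theta$. Let $\alpha,\beta$ be the primitive translations along them. The broken geodesic through
$$\dots,\ \beta^{-1}o,\ o,\ \alpha o,\ \alpha\beta o,\ \dots$$
is invariant under $\alpha\beta$, and turns through $\theta$ alternately to the left and to the right. The total turning along any subpath is at most $\theta$ in absolute value. By the Gauss--Bonnet theorem, the path is embedded.

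No lift of a component of $\mu$ bounds a disc with a subpath. The two interior angles on that lift would be at least $\theta$, so the exterior angles of the disc would add up to at most $2(\pi-\theta)+\theta<2\pi$. Each lift which meets the path therefore meets it in a connected set.

Each such lift also crosses the path. For a lift containing a side, this is because the turns alternate. For any other lift through a corner, it follows from the minimality of $\theta$. So the lifts meeting the path are exactly those crossing the axis of $\alpha\beta$. Count them side by side, giving weight $\frac12$ to transverse crossings at the ends of a side. This yields
$$i(\mu,\alpha\beta)=i(\mu,\alpha)+i(\mu,\beta)=\ell(\alpha)+\ell(\beta)>\ell(\alpha\beta),$$
a contradiction.
\end{proof}

\end{document}
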